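\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\de}{\partial}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Sub-Finsler horofunctions via complementary arcs]{Sub-Finsler horofunctions of the Heisenberg group via complementary arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fisher and Nicolussi Golo determined the horofunction boundary of the Heisenberg group for every polygonal sub-Finsler metric. We give a short proof of their theorem by comparing each geodesic with the complementary arc of the isoperimetrix that carries it. The proof rests on Busemann's isoperimetric inequality and one commutator identity.
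\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Computing the horofunction boundary}

A horofunction records the distance from a point that has receded to infinity. Every proper metric space is compactified by its horofunctions, but they are seldom easy to compute, because one has to know large distances up to an error that tends to zero.

Among nonabelian nilpotent groups, the first case to consider is the Heisenberg group $\HH$. Klein and Nicas treated its Kor\'anyi and sub-Riemannian metrics \cite{KN1,KN2}. Word metrics on its lattices were studied by Walsh, Bader--Finkelshtein and Bodart--Tashiro \cite{Walsh,BF,BT}. The asymptotic cones of these word metrics are sub-Finsler metrics defined by polygonal norms \cite{Pansu}, and for all polygonal norms Fisher and Nicolussi Golo found the entire boundary \cite[Theorem~5.4]{FNG}. It consists of a disk together with two spheres for each vertex of the polygon. Fisher has since studied other homogeneous metrics on Carnot groups \cite{Fisher}.

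The proof in \cite{FNG}, which is the only one we know, realizes horofunctions as blow-ups of the distance at points of the unit sphere. It starts from Duchin and Mooney's decomposition of that sphere into panels \cite{DM}, computes the Pansu derivative on each panel, develops a theory of Kuratowski limits to assemble these derivatives, and then examines each type of seam between panels. It also tells which points of the sphere produce which horofunctions, a question we do not pursue.

In this paper we prove the same description of the boundary without these steps. A geodesic whose projection is not a geodesic of the normed plane projects to an arc of a dilated isoperimetrix. We consider this arc together with the complementary one, and we measure the \emph{excess} of each, that is, its length minus the norm of its chord. An arc of large excess has three long sides. Adjusting their lengths gives a linear upper bound for the horofunction. If both arcs have large excess, the isoperimetric inequality turns the upper bound for the complement into a matching lower bound, so the horofunction is linear. If one of the two arcs has bounded excess, it is a bounded perturbation of a path with two sides, and this gives an explicit formula for the distance.

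Several ingredients are classical. The geodesics were found by Berestovskii \cite{Ber}, and derived from Busemann's theorem \cite{Bus} by Noskov \cite{Nos} and Duchin--Mooney \cite[\S2]{DM}. Completing an arc to a closed isoperimetrix is the device used in \cite{DM} to prove minimality, and in \cite[\S4]{FNG} to study vertical sequences. Our commutator identity is an exact form of the usual first variation formula; similar rearrangements of words appear in \cite{BT}. Trapping a function between bounds coming from two opposite distance functions is familiar from the splitting theorem \cite{CG}. What we add is the division into cases according to the excesses of the two arcs.

\subsection{Outline of paper}

In \S\ref{sec:prelim} we fix notation and recover the geodesics from the isoperimetric inequality, which is the only substantial result we quote. In \S\ref{sec:perturb} we perturb geodesics and estimate the distance near a diverging sequence. The theorem of Fisher and Nicolussi Golo is stated and proved in \S\ref{sec:main} as Theorem~\ref{thm:main}.

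\section{Preliminaries on the Heisenberg group and horofunctions}\label{sec:prelim}

\subsection{The Heisenberg group}

Let $\omega$ be the standard symplectic form on $\R^2$, and let $\HH=\R^2\times\R$ with the product
\[
(v,t)(w,s)=\bigl(v+w,\ t+s+\tfrac12\omega(v,w)\bigr)
\]
and identity $e$. We call $t$ the \emph{height} of $(v,t)$. Functions on $\R^2$ are regarded as functions on $\HH$ that do not depend on the height.

A Lipschitz path $\gamma$ in $\R^2$ from $0$ to $v$ \emph{reaches} the point $(v,t)$, where $t=\frac12\int\omega(\gamma,\gamma')$ is the signed area enclosed by $\gamma$ and its chord. Concatenating paths multiplies the points that they reach. Given a norm $\|\cdot\|$ on $\R^2$, let $d_e(p)$ be the infimum of the lengths of the paths reaching $p$. The \emph{sub-Finsler metric} $d(p,q)=d_e(p^{-1}q)$ is a proper length metric inducing the usual topology. The \emph{excess} of $p=(u,\tau)$ is
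\[
E(p):=d_e(p)-\|u\|\ge0 .
\]
It vanishes at height zero, and $|E(px)-E(p)|\le 2d_e(x)$ for all $p,x\in\HH$.

\subsection{The horoboundary}

Give $C(\HH)$ the topology of locally uniform convergence. For $F\in C(\HH)$ and $p\in\HH$, set
\[
D_pF(x):=F(px)-F(p),\qquad\text{so that}\qquad D_gD_pF=D_{pg}F .
\]
We call $D_gF$ a \emph{translate} of $F$. Since $D_pd_e(x)=d(p^{-1},x)-d(p^{-1},e)$, the \emph{horofunction boundary} $\de_h(\HH,d)$ is the set of limits of sequences $D_{p_n}d_e$ with $p_n\to\infty$. (In a proper length space such limits are unbounded below, so none of them is of the form $D_pd_e$.) The functions $D_pd_e$ are $1$-Lipschitz, so pointwise convergence suffices. The boundary is invariant under translation, and it is closed by a diagonal argument. In the same way, $\de_h(\R^2,\|\cdot\|)$ is the set of limits of $D_{u_n}\|\cdot\|$ with $u_n\to\infty$ in $\R^2$.

\subsection{Geometry of polygonal norms}

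From now on the unit ball of $\|\cdot\|$ is a centrally symmetric polygon $Q$, with vertices $\vv_k$, $k\in\Z/2N\Z$, in anticlockwise order. Let $\alpha_k$ be the linear function equal to $1$ at $\vv_k$ and $\vv_{k+1}$. Note that $\alpha_{k+N}=-\alpha_k$.

\emph{Throughout, we identify a vector $\beta\in\R^2$ with the linear function $\omega(\beta,\cdot)$.} The polygon $I$ with vertices $\alpha_k$ is the \emph{isoperimetrix}, and we write $A$ for its area. Its edge vector
\[
\sigma_k:=\alpha_k-\alpha_{k-1}
\]
vanishes on $\vv_k$ and is positive on $\vv_{k+1}$, so it is a positive multiple of $\vv_k$. Moreover,
\begin{equation}\label{eq:edge}
\omega(\beta,\vv_k)=\beta(\vv_k)=1\qquad\text{for }\beta\in[\alpha_{k-1},\alpha_k].
\end{equation}
Hence the $\alpha_k$ are in anticlockwise order, and $\de I$ has length $\oint\omega(\beta,\beta')=2A$.

\begin{theorem}[Busemann \cite{Bus}]\label{thm:iso}
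A closed Lipschitz curve in $(\R^2,\|\cdot\|)$ of length $L$ and signed area $t$ satisfies $L^2\ge4A|t|$.
\end{theorem}

The theorem is usually stated for simple curves. A closed polygon in general position splits into simple loops whose lengths and signed areas add up, and the general case follows by approximation.

The cones $C_k=\{r\sigma_k+s\sigma_{k+1}:r,s\ge0\}$ cover the plane. For $u=r\sigma_k+s\sigma_{k+1}\in C_k$ we have $\|u\|=\alpha_k(u)$, and we put
\[
\Delta(u):=\tfrac12\omega(r\sigma_k,s\sigma_{k+1}),\qquad \rho(u):=\max\{r,s\}.
\]
These definitions agree where two cones meet. The function $\rho$ is Lipschitz and comparable to the norm. The two \emph{corner paths} to $u$ follow the vectors $r\sigma_k$ and $s\sigma_{k+1}$, in either order. They have length $\|u\|$ and reach $(u,\pm\Delta(u))$.

\subsection{Trace paths and their complements}

Let $\lambda\neq0$. Let a point $\beta$ run along $\de I$ from $\beta_0$ to $b$, at most once around, anticlockwise if $\lambda>0$ and clockwise if $\lambda<0$. Borrowing the name from \cite{DM}, we call the path described by $\lambda(\beta-\beta_0)$ a \emph{trace path}, with \emph{scale} $\lambda$ and \emph{final covector} $b$. The height that it reaches is zero or has the sign of $\lambda$.

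While $\beta$ crosses $[\alpha_{k-1},\alpha_k]$, the path moves in the direction $\vv_k$, whatever the sign of $\lambda$. The resulting side has length at most $|\lambda|\|\sigma_k\|$, with equality if it is an \emph{inner} side, that is, neither the first nor the last. In particular, a trace path with at most two sides is a corner path to some $u$ with $\rho(u)\le|\lambda|$. Conversely, if $\rho(u)\le|\lambda|$, then the corner path reaching $(u,\sgn(\lambda)\Delta(u))$ is a trace path of scale $\lambda$.

The \emph{complement} of a trace path is described by $\lambda(\beta-\beta_0)$ as $\beta$ runs from $\beta_0$ to $b$ through the rest of $\de I$. Since $I=-I$, it is a trace path with scale $-\lambda$ and final covector $-b$. If the path and its complement have lengths $L,L'$ and reach $p=(u,\tau)$ and $p'=(u,\tau')$, then
\begin{equation}\label{eq:comp}
L+L'=2A|\lambda|,\qquad |\tau|+|\tau'|=|\tau-\tau'|=A\lambda^2 .
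\end{equation}

\begin{lemma}[Geodesics]\label{lem:geo}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item With the notation above, $d_e(p)=L$, $d_e(p')=L'$, and
\begin{equation}\label{eq:sandwich}
D_pd_e+D_{p'}d_e\ge0\quad\text{on }\HH .
\end{equation}
\item If $|\tau|\le\Delta(u)$, then $E(u,\tau)=0$. If $|\tau|>\Delta(u)$, then $(u,\tau)$ is reached by a trace path with at least three sides.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in\HH$. A path reaching $px$, followed by the reverse of a path reaching $p'x$, is a closed curve of signed area $\tau-\tau'$. Theorem~\ref{thm:iso} and \eqref{eq:comp} give
\[
d_e(px)+d_e(p'x)\ge 2A|\lambda|=L+L'\ge d_e(p)+d_e(p').
\]
This is \eqref{eq:sandwich}, and taking $x=e$ gives the two equalities.

(ii) Let $u=r\sigma_k+s\sigma_{k+1}\in C_k$. For $0\le r'\le r$, the paths following $r'\sigma_k$, $s\sigma_{k+1}$, $(r-r')\sigma_k$ have length $\|u\|$, and they reach every height in $[-\Delta(u),\Delta(u)]$.

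Now let $\tau>\Delta(u)$; negative heights are treated in the same way with clockwise arcs. If $u=0$, use a full turn around $\de I$. Otherwise, each chord of $I$ with $b-\beta_0=u/\lambda$ and $\lambda>0$ defines a trace path ending at $u$. Start with a chord for which this is a corner path, and slide it across $I$ until it shrinks to a point. (If it arrives at an edge, shrink it inside that edge.) The height reached varies continuously and starts at $\Delta(u)$. It tends to infinity, because $\lambda\to\infty$ and the arc tends to all of $\de I$. So it takes the value $\tau$, and the corresponding path is not a corner path.
\end{proof}

\section{Perturbations of trace paths}\label{sec:perturb}

When we work with sequences, the constants in $O(\cdot)$ may depend on everything except the index $n$, which we sometimes omit.

\subsection{Changing the side lengths}

Consider a trace path with scale $\lambda$ and final covector $b$ that reaches $p$. Let its sides be $\ell_1\ww_1,\dots,\ell_m\ww_m$, where $\ell_j>0$ and the $\ww_j$ are consecutive vertices of $Q$. For $y\in\R^m$, put
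\[
P(y):=(y_1\ww_1,0)\cdots(y_m\ww_m,0).
\]
Then $P(\ell)=p$ and $d_e(P(y))\le\sum_j|y_j|$.

\begin{lemma}\label{lem:key}
For $\epsilon\in\R^m$ and $v=\sum_j\epsilon_j\ww_j$,
\[
P(\ell+\epsilon)=p\cdot\Bigl(v,\ \lambda\bigl(\textstyle\sum_j\epsilon_j-b(v)\bigr)+O(|\epsilon|^2)\Bigr),
\]
where the implied constant depends only on $Q$.
\end{lemma}

\begin{proof}
Split the $j$-th factor of $P(\ell+\epsilon)$ as $(\ell_j\ww_j,0)(\epsilon_j\ww_j,0)$. Move $(\epsilon_j\ww_j,0)$ to the right of all the factors $(\ell_i\ww_i,0)$ with $i>j$. The corresponding sides add up to $\lambda(b-\beta_j)$, where $\beta_j\in\de I$ is the position of $\beta$ at the end of the $j$-th side. By \eqref{eq:edge}, the move creates a central factor of height
\[
\omega\bigl(\epsilon_j\ww_j,\lambda(b-\beta_j)\bigr)=\lambda\epsilon_j\bigl(1-b(\ww_j)\bigr).
\]
Thus $P(\ell+\epsilon)=P(\ell)\,P(\epsilon)\,\bigl(0,\lambda(\sum_j\epsilon_j-b(v))\bigr)$, and $P(\epsilon)=(v,O(|\epsilon|^2))$.
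\end{proof}

\begin{lemma}[Large excess]\label{lem:large}
Let $p_n$ be reached by trace paths with final covectors $b_n\to b$. If $E(p_n)\to\infty$, then $\limsup_n D_{p_n}d_e(x)\le b(x)$ for every $x\in\HH$.
\end{lemma}

\begin{proof}
Fix $x=(v,t)$. After passing to a subsequence that realizes the upper limit, we may assume that the directions $\ww_1,\dots,\ww_m$ are fixed, and that each side either has bounded length or is \emph{long}, meaning that its length tends to infinity. The scales satisfy $|\lambda_n|\to\infty$ by \eqref{eq:comp}. So all inner sides are long, and the long sides are consecutive. There are at least three of them, since otherwise they would form a corner path and $E(p_n)$ would be bounded.

Choose three consecutive long sides. Their directions are distinct vertices of $Q$, hence not collinear. For each $\eta\in[-1,1]$ there is therefore a unique $\epsilon$ supported on these sides with
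\[
\textstyle\sum_j\epsilon_j\ww_j=v,\qquad\sum_j\epsilon_j=b_n(v)+\eta .
\]
It is continuous in $\eta$ and bounded uniformly in $n$ and $\eta$. Lemma~\ref{lem:key} gives $P(\ell+\epsilon)=p_n\cdot(v,\lambda_n\eta+O(1))$. For large $n$, the intermediate value theorem provides $\eta=\eta_n=O(1/|\lambda_n|)$ such that $P(\ell+\epsilon)=p_nx$. All entries of $\ell+\epsilon$ are positive for large $n$, so
\[
d_e(p_nx)\le\textstyle\sum_j(\ell_j+\epsilon_j)=d_e(p_n)+b_n(v)+\eta_n .\qedhere
\]
\end{proof}

\begin{lemma}[Bounded excess]\label{lem:small}
Let $p_n=(u_n,\tau_n)$ be reached by trace paths with scales $\lambda_n$, where $|\lambda_n|\to\infty$. If $E(p_n)$ is bounded, then
\[
|\tau_n|-\Delta(u_n)=|\lambda_n|E(p_n)+O(1)\qquad\text{and}\qquad\rho(u_n)\le|\lambda_n|+O(1).
\]
If the paths have at least three sides, then $\rho(u_n)=|\lambda_n|+O(1)$.
\end{lemma}

\begin{proof}
The claims are immediate for corner paths, so assume $m\ge3$. If $u\in C_k$, then
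\[
E(p)=\textstyle\sum_j\ell_j\bigl(1-\alpha_k(\ww_j)\bigr),
\]
so the sides with directions other than $\vv_k,\vv_{k+1}$ have bounded length. For large $n$ they cannot be inner sides. It follows that $m\le4$, and that the path has exactly one side in each of the directions $\vv_k,\vv_{k+1}$. These two sides are adjacent and at least one is inner.

Let $\epsilon$ delete the other sides and adjust these two so as to produce a corner path to $u$. Then $\sum_j\epsilon_j\ww_j=0$, which forces $\epsilon=O(1)$, and $\sum_j\epsilon_j=-E(p)$. By Lemma~\ref{lem:key},
\[
\sgn(\lambda)\Delta(u)=\tau-\lambda E(p)+O(1),
\]
which is the first claim. Before the adjustment, neither of the two sides was longer than the corresponding edge of $\lambda I$, and one of them was a full edge. Hence $\rho(u)=|\lambda|+O(1)$.
\end{proof}

\subsection{The distance near a diverging sequence}

For $\lambda\ne0$, define the \emph{model functions}
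\[
G_\lambda(u,\tau):=\|u\|+\frac{\tau}{\lambda}-\frac{\Delta(u)}{|\lambda|},\qquad G_\infty(u,\tau):=\|u\| .
\]
We write $\vee$ for maximum and $\wedge$ for minimum. The three cases of the next proposition are shown in Figure~\ref{fig:cases}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \x/\lab in {0/a,4/b,8/c}{
\begin{scope}[xshift=\x cm]
\draw[dashed] (-1,-1)--(0,-1)--(1,0)--(1,1)--(0,1)--(-1,0)--cycle;
\node at (0,-1.5) {(\lab)};
\end{scope}}
\draw[very thick,->] (-1,-0.85)--(-1,-1)--(0,-1)--(0.6,-0.4);
\fill (-1,-0.85) circle (2pt);
\begin{scope}[xshift=4cm]
\draw[very thick,->] (-0.5,0.5)--(-1,0)--(-1,-1)--(0,-1)--(1,0)--(1,1)--(0.5,1);
\fill (-0.5,0.5) circle (2pt);
\end{scope}
\begin{scope}[xshift=8cm]
\draw[very thick,->] (-0.5,-1)--(0,-1)--(1,0)--(1,1)--(0.5,1);
\fill (-0.5,-1) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{A trace path (solid) and its complement (dashed). The excess is bounded for the path in (a), for the complement in (b), and for neither in (c).}
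\label{fig:cases}
\end{figure}

\begin{proposition}\label{prop:three}
Let $p_n=(u_n,\tau_n)\to\infty$ in $\HH$.
\begin{enumerate}[label=(\alph*)]
\item If $E(p_n)$ is bounded, then $\lambda_n:=\rho(u_n)\to\infty$ and, for every $x\in\HH$,
\[
d_e(p_nx)=(G_\infty\vee G_{\lambda_n}\vee G_{-\lambda_n})(p_nx)+o(1).
\]
\end{enumerate}
Suppose instead that $E(p_n)\to\infty$. For each $x$ and all large $n$, choose a trace path reaching $p_nx$, and let $E_n'(x)$ be the excess of the point reached by its complement. Let $\lambda_n$ be the scale of the path chosen for $x=e$.
\begin{enumerate}[label=(\alph*),start=2]
\item If $E'_n(x)$ is bounded in $n$ for every $x$, then $|\lambda_n|\to\infty$, $\rho(u_n)\le|\lambda_n|+O(1)$ and, for every $x$,
\[
D_{p_n}d_e(x)=-D_{p_n}G_{-\lambda_n}(x)+o(1).
\]
\item Otherwise, a subsequence of $D_{p_n}d_e$ converges to a linear function $b\in\de I$.
\end{enumerate}
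\end{proposition}

\begin{proof}
Write $p_nx=(u,\tau)$. Since $d_e(p_nx)\to\infty$, the scale $\lambda$ of any trace path reaching $p_nx$ satisfies $|\lambda|\to\infty$.

(a) We have $\|u_n\|=d_e(p_n)-E(p_n)\to\infty$, so $\lambda_n\to\infty$. The formula to be proved reads
\[
E(p_nx)=0\vee\frac{|\tau|-\Delta(u)}{\lambda_n}+o(1).
\]
By Lemma~\ref{lem:geo}(ii), it is exact when $|\tau|\le\Delta(u)$, and for the remaining $n$ the point $p_nx$ is reached by a trace path with at least three sides. Lemma~\ref{lem:small} then gives $|\lambda|=\rho(u)+O(1)=\lambda_n+O(1)$, and hence $|\tau|-\Delta(u)=\lambda_nE(p_nx)+O(1)$.

(b) Put $S(u,\tau):=d_e(u,\tau)+\|u\|$ and $T(u,\tau):=|\tau|+\Delta(u)$. Lemma~\ref{lem:small}, applied to the complements, gives the bound on $\rho(u_n)$. Combined with \eqref{eq:comp}, it also gives
\[
S(p_nx)=2A|\lambda|-E_n'(x),\qquad T(p_nx)=A\lambda^2-|\lambda|E_n'(x)+O(1).
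\]
Therefore $S(p_nx)^2=4A\,T(p_nx)+O(1)$. Subtract the same relation for $x=e$. Since $D_{p_n}S(x)=O(1)$ and $S(p_n)=2A|\lambda_n|+O(1)$, we obtain
\[
D_{p_n}S(x)=D_{p_n}T(x)/|\lambda_n|+o(1).
\]
Join $e$ to $x$ by a segment $J$. For large $n$ the excess is positive on $p_nJ$, so the height does not vanish there and has the sign of $\lambda_n$. Thus $T/|\lambda_n|=G_\infty-G_{-\lambda_n}$ at both $p_n$ and $p_nx$. As $S=d_e+G_\infty$, the claim follows.

(c) Along a subsequence, $E_n'(x_0)\to\infty$ for some $x_0$, and the final covectors of the paths reaching $q_n:=p_nx_0$ converge to some $b\in\de I$. Let $q_n'$ be the points reached by their complements. Lemma~\ref{lem:large} applies to both sequences:
\[
\limsup_n D_{q_n}d_e\le b,\qquad\limsup_n D_{q_n'}d_e\le-b .
\]
By \eqref{eq:sandwich}, $D_{q_n}d_e\to b$. Translating back, $D_{p_n}d_e\to D_{x_0^{-1}}b=b$.
\end{proof}

\section{Horofunctions of polygonal sub-Finsler metrics}\label{sec:main}

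\subsection{The theorem}

For $w\in\R^2$, let $K(w)\in C(\HH)$ be the function $(v,t)\mapsto\|w\|-\|v-w\|$. For each $i$ and each $(s,a)\in[0,1]\times[-\infty,\infty]$, put $\beta_{i,s}:=(1-s)\alpha_{i-1}+s\alpha_i=\alpha_{i-1}+s\sigma_i$ and
\begin{align*}
\psi_i^\vee(s,a)&:=\bigl(\alpha_{i-1}-(a\vee0)\bigr)\vee\bigl(\beta_{i,s}+(a\wedge0)\bigr),&
\psi_i^\wedge(s,a)&:=\bigl(\alpha_{i-1}-(a\wedge0)\bigr)\wedge\bigl(\beta_{i,s}+(a\vee0)\bigr),\\
\xi_i^\vee(s,a)&:=\bigl(\alpha_{i}-(a\vee0)\bigr)\vee\bigl(\beta_{i,s}+(a\wedge0)\bigr),&
\xi_i^\wedge(s,a)&:=\bigl(\alpha_{i}-(a\wedge0)\bigr)\wedge\bigl(\beta_{i,s}+(a\vee0)\bigr).
\end{align*}

\begin{theorem}[Fisher--Nicolussi Golo]\label{thm:main}
For every polygonal sub-Finsler metric $d$ on $\HH$, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The boundary $\de_h(\HH,d)$ is the union of the images of $K$ and of all the maps $\psi_i^\vee,\psi_i^\wedge,\xi_i^\vee,\xi_i^\wedge$.
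\item The map $K$ embeds $\R^2$ in $C(\HH)$, and $\overline{K(\R^2)}\setminus K(\R^2)=-\de_h(\R^2,\|\cdot\|)$.
\item For each $i$, each of the four maps collapses two adjacent sides of the square to a point and embeds the resulting disk. The four disks form two spheres, which meet exactly along the meridian $\{\beta_{i,s}:0\le s\le1\}$. A second meridian of the first sphere is the segment from $\alpha_{i-1}$ to $\alpha_i$ in $\de_h(\R^2,\|\cdot\|)$, and a second meridian of the other is the corresponding segment in $-\de_h(\R^2,\|\cdot\|)$.
\end{enumerate}
\end{theorem}

In \cite{FNG} the four maps are called embeddings, and the collapsing of the two sides is shown in a figure.

Let $\V_i$ be the union of the images of $\psi_i^\vee$ and $\xi_i^\vee$. It consists of the functions
\[
(\alpha+c)\vee(\beta+c'),\qquad\alpha\in\{\alpha_{i-1},\alpha_i\},\quad\beta\in[\alpha_{i-1},\alpha_i],\quad c,c'\in[-\infty,0],\quad c\vee c'=0 .
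\]
Since $\psi_i^\wedge(s,a)=-\psi_{i+N}^\vee(s,-a)$, and likewise for $\xi$, the other two images make up $-\V_{i+N}$. Setting $\V:=\bigcup_i\V_i$, we can rewrite part (1) as
\begin{equation}\label{eq:list}
\de_h(\HH,d)=K(\R^2)\cup\V\cup(-\V).
\end{equation}
The sets $K(\R^2)$ and $\V_i$ are invariant under translation. More precisely, $K(\R^2)$ is the set of translates of $K(0)$. If $\alpha\ne\beta$, the translates of $\alpha\vee\beta$ are the functions above with $c$ and $c'$ finite. The rest of the section proves the theorem.

\subsection{Limits of the model functions}

Let $p_n=(u_n,\tau_n)$ be any sequence. Along a subsequence, $u_n$ lies in a fixed cone $C_k$, and each of its two coordinates there either converges or tends to infinity. We cancel the convergent coordinates by multiplying $p_n$ on the right by a convergent sequence. If $D_{p_n}d_e\to f$, this only replaces $f$ by a translate. The sequence is then in one of three \emph{positions}:
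\begin{enumerate}[label=(P\arabic*),start=0]
\item $u_n=0$;
\item $u_n=r_n\sigma_i$ with $r_n\to\infty$;
\item $u_n=r_n\sigma_k+s_n\sigma_{k+1}$ with $r_n,s_n\to\infty$.
\end{enumerate}

\begin{lemma}\label{lem:table}
Let $p_n$ be in one of these positions, and let $\mu_n\to+\infty$. Assume that $r_n/\mu_n\to r\in[0,1]$ and $s_n/\mu_n\to s\in[0,1]$ whenever these terms are defined. Then the following pointwise limits hold.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\lim D_{p_n}G_\infty&\lim D_{p_n}G_{\mu_n}&\lim D_{p_n}G_{-\mu_n}\\\hline
\mathrm{(P0)}&\|\cdot\|&\|\cdot\|&\|\cdot\|\\
\mathrm{(P1)}&\alpha_{i-1}\vee\alpha_i&\alpha_i\vee(\alpha_{i-1}+r\sigma_i)&\alpha_{i-1}\vee(\alpha_i-r\sigma_i)\\
\mathrm{(P2)}&\alpha_k&\alpha_k+s\sigma_{k+1}&\alpha_k-r\sigma_k
\end{array}
\]
\end{lemma}

\begin{proof}
The first row is clear. Fix $x=(v,t)$, and suppose that $u_n=r_n\sigma_k+s_n\sigma_{k+1}$ and $u_n+v$ both lie in $C_k$. Passing from $p_n$ to $p_nx$ changes the norm by $\alpha_k(v)$. Up to $O(1)$, it changes the height by $\frac12(r_n\sigma_k+s_n\sigma_{k+1})(v)$ and $\Delta$ by $\frac12(r_n\sigma_k-s_n\sigma_{k+1})(v)$. Hence
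\[
D_{p_n}G_{\mu_n}(x)=\Bigl(\alpha_k+\frac{s_n}{\mu_n}\sigma_{k+1}\Bigr)(v)+o(1),\qquad
D_{p_n}G_{-\mu_n}(x)=\Bigl(\alpha_k-\frac{r_n}{\mu_n}\sigma_k\Bigr)(v)+o(1).
\]
This gives the last row. In position (P1), for large $n$, the formulas apply in $C_i$ with coordinates $(r_n,0)$ if $\sigma_i(v)\ge0$, and in $C_{i-1}$ with coordinates $(0,r_n)$ if $\sigma_i(v)\le0$. In each column the first limit minus the second is a nonnegative multiple of $\sigma_i$, because $r\le1$. So the limit is the maximum of the two.
\end{proof}

Every entry in the last two rows belongs to $\V$.

\subsection{Classification of the horofunctions}\label{sec:class}

Let $f=\lim D_{p_n}d_e$ with $p_n\to\infty$. We show that $f$ belongs to the right side of \eqref{eq:list}. That set is invariant under translation, so we may assume that $p_n$ is in one of the three positions. Passing to subsequences, we may also assume that one case of Proposition~\ref{prop:three} applies. In cases (a) and (b) we arrange that $\lambda_n$ has constant sign and that Lemma~\ref{lem:table} applies with $\mu_n=|\lambda_n|$, which is possible because $\rho(u_n)\le|\lambda_n|+O(1)$.

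In case (c), $f\in\de I\subset\V$. In case (b), $-f$ is an entry of the table, so $f=K(0)$ or $f\in-\V$.

In case (a), the position is (P1) or (P2). Let $g_0,g_+,g_-$ be the three entries in the corresponding row. Along a subsequence, the values of $G_\infty-d_e$, $G_{\lambda_n}-d_e$ and $G_{-\lambda_n}-d_e$ at $p_n$ have limits $c_0,c_+,c_-\in[-\infty,0]$, whose maximum is $0$. Then
\begin{equation}\label{eq:max}
f=(g_0+c_0)\vee(g_++c_+)\vee(g_-+c_-).
\end{equation}
In position (P1) we have $r=1$, so only the slopes $\alpha_{i-1}$ and $\alpha_i$ occur, and $f\in\V_i$. In position (P2),
\[
(G_{\lambda_n}+G_{-\lambda_n}-2G_\infty)(p_n)=-2\Delta(u_n)/\rho(u_n)=-\omega(\sigma_k,\sigma_{k+1})\min\{r_n,s_n\}\to-\infty .
\]
Thus $c_-=-\infty$ or $c_+=-\infty$, and accordingly $f\in\V_{k+1}$ or $f\in\V_k$.

\subsection{Construction of the horofunctions}

The boundary is closed and invariant under translation. To complete the proof of \eqref{eq:list}, it therefore suffices to obtain $K(0)$ and the functions
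\[
\pm\bigl(\alpha_{i-1}\vee\beta_{i,s}\bigr),\qquad\pm\bigl(\alpha_i\vee\beta_{i,s}\bigr),\qquad 0<s<1 .
\]

First take $u_n=n(\sigma_{i-1}+s\sigma_i)$ and $p_n=(u_n,\Delta(u_n))$. The excess is zero, and \eqref{eq:max} holds in position (P2) with $\lambda_n=n$, $c_0=c_+=0$ and $c_-=-\infty$. The limit is $\alpha_{i-1}\vee\beta_{i,s}$. In the same way, $u_n=n((1-s)\sigma_i+\sigma_{i+1})$ and $p_n=(u_n,-\Delta(u_n))$ give $\alpha_i\vee\beta_{i,s}$.

Next take $p_n=(rn\sigma_i,\pm An^2)$ with $0\le r<1$. Fix $x$, write $p_nx=(u,\tau)$, and define $\lambda$, with the sign of $\tau$, by
\[
A\lambda^2=|\tau|+\Delta(u).
\]
Then $|\lambda|/n\to1$ and $\rho(u)/n\to r$. For large $n$, one of the corner paths to $u$ is thus a trace path of scale $-\lambda$, and by \eqref{eq:comp} its complement reaches $p_nx$. With this choice of paths, $E_n'(x)=0$ and $\lambda_n=\pm n$. Moreover $E(p_n)=2n(A-r\|\sigma_i\|)\to\infty$, because the length $2A$ of $\de I$ is at least $2\|\sigma_i\|$. Proposition~\ref{prop:three}(b) and Lemma~\ref{lem:table} now give the limit $K(0)$ when $r=0$. When $r>0$, the two signs give $-(\alpha_{i-1}\vee\beta_{i,1-r})$ and $-(\alpha_i\vee\beta_{i,r})$. This proves part (1).

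\subsection{Topology of the boundary}

Consider the two arcs from $\alpha_{i-1}$ to $\alpha_i$ given by
\[
M_i:=\{\beta_{i,s}:0\le s\le1\},\qquad M_i^\vee:=\{\psi_i^\vee(1,a):-\infty\le a\le\infty\}.
\]
By the reduction to the three positions and the first column of Lemma~\ref{lem:table}, the horofunctions of the normed plane are the $\alpha_i$ and the translates of the $\alpha_{i-1}\vee\alpha_i$. So $\de_h(\R^2,\|\cdot\|)$ is the circle formed by the segments $M_i^\vee$. (See \cite{JS} for polyhedral norms in any dimension.)

The map $K$ is continuous, and it is injective because $K(w)$ attains its maximum on $\R^2$ only at $w$. Since $K(w)=-D_{-w}\|\cdot\|$, the limits of $K(w_n)$ with $w_n\to\infty$ are exactly the elements of $-\de_h(\R^2,\|\cdot\|)$. None of these has a maximum, so none lies in $K(\R^2)$. In particular, $K(w_n)\to K(w)$ forces $w_n$ to be bounded, and hence to converge to $w$. This proves part (2).

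The map $\psi_i^\vee$ is continuous and sends the sides $s=0$ and $a=-\infty$ to $\alpha_{i-1}$. Let $s>0$. Then $\psi_i^\vee(s,\infty)=\beta_{i,s}$, while for finite $a$ the function $\psi_i^\vee(s,a)$ has exactly the two slopes $\alpha_{i-1}$ and $\beta_{i,s}$, which meet along the line $\{v:s\sigma_i(v)=-a\}$. So $\psi_i^\vee$ makes no other identifications. By compactness it embeds the collapsed square, as a closed disk with boundary $M_i\cup M_i^\vee$.

Likewise, $\xi_i^\vee$ collapses the sides $s=1$ and $a=-\infty$ to $\alpha_i$ and embeds a disk with the same boundary. The two disks have disjoint interiors, since $\alpha_{i-1}$ is a slope of every function in the interior of the first and of no function in the interior of the second. Hence $\V_i$ is a sphere with meridians $M_i$ and $M_i^\vee$.

Changing signs, $-\V_{i+N}$ is a sphere formed by the images of $\psi_i^\wedge$ and $\xi_i^\wedge$. Its meridians are $-M_{i+N}=M_i$ and $-M_{i+N}^\vee$, and the latter is the segment from $\alpha_{i-1}$ to $\alpha_i$ in $-\de_h(\R^2,\|\cdot\|)$. A function lying on both spheres is convex and concave, hence linear, so the spheres meet exactly in $M_i$. This proves part (3) and completes the proof of Theorem~\ref{thm:main}.\qed

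\end{document}
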